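\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PT}{\mathbb{P}\mathcal{T}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\head}[1]{\smallskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Sharp estimates for polynomials and their trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
DeMarco and McMullen compactified the moduli space of polynomials of degree $D$ by a space of trees $\PT_D$, and showed that translation lengths on a tree give the log-multipliers of period $n$ up to an error $C(n,D)$. We show that the best value of this constant is $2n\log D$. The estimate extends to all ergodic invariant measures, and implies that the largest Lyapunov exponent, suitably scaled, extends continuously to $\PT_D$. We also answer their question on the growth of $\PT_3$: it has $3^\ell\ell^{-\alpha+o(1)}$ vertices at level $\ell$, for an explicit constant $\alpha\approx1.157$.
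\end{abstract}

\section{Introduction}

A polynomial with disconnected Julia set acts on a metrized tree, whose points are the components of the level curves of its Green's function. DeMarco and McMullen \cite{DM} showed that these trees form a boundary for moduli space, and that this boundary records the growth of the multipliers of any one period.

In this paper we find the exact error made in passing from multipliers to trees. It is linear in the period, so the boundary also controls quantities that involve all periods at once. We then measure the size of the boundary in the cubic case.

\head{Polynomials and trees.}
Let $f$ be a polynomial of degree $D\ge2$, with filled Julia set $K(f)$ and escape rate $G(z)=\lim D^{-n}\log^+|f^n(z)|$. Write $M(f)$ for the largest value of $G$ at a critical point of $f$. We assume $M(f)>0$, so that the Julia set $J(f)$ is disconnected.

Collapsing each component of each level set of $G$ gives a quotient map $\pi:\C\to\overline T=T\cup J(F)$, which carries $f$ to a map $F$. Here $T$ is a simplicial tree and $J(F)=\pi(K(f))$ is a Cantor set of its ends. In the {\em modulus metric} $\delta$, the length of an edge is $2\pi$ times the modulus of the annulus over it. A point $p\in J(F)$ fixed by $F^n$ has {\em translation length}
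$$L(p,F^n)=\lim_{v\to p}\delta(v,F^n(v)),$$
where $v$ runs along the path from $\infty$ to $p$.

\head{Multipliers.}
According to \cite[Thm.~1.6]{DM}, the log-multiplier of a fixed point of $f^n$ exceeds its translation length by an amount between $0$ and a constant $C(n,D)$. The proof treats $f^n$ as a polynomial of degree $D^n$. It gives the bound $6\pi D^{3n}$ when the translation length is large, and an unspecified constant otherwise. Our main result, proved in \S\ref{sec:mult}, is:

\begin{theorem}\label{thm:main}
If $f^n(z)=z$ and $p=\pi(z)$, then
$$L(p,F^n)\le\log^+|(f^n)'(z)|\le L(p,F^n)+2n\log D.$$
For every $n\ge1$ and $D\ge2$, the constant $2n\log D$ is best possible.
\end{theorem}

The lower bound is that of \cite{DM}. The upper bound comes from an estimate valid along every bounded orbit. Let $L_n(p)$ be the $\delta$-length of the part of the path from $p$ to $\infty$ that lies between the heights $M(f)/D^n$ and $M(f)$.

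\begin{theorem}\label{thm:orbit}
For every $z\in K(f)$ and $n\ge1$, we have
$$|(f^n)'(z)|\le 2D^{2n}\exp L_n(\pi(z)).$$
\end{theorem}

\head{Invariant measures.}
An ergodic invariant probability measure $\nu$ on $K(f)$ has a Lyapunov exponent $\chi(\nu)=\int\log|f'|\,d\nu$. It also has a {\em translation rate} $\Lambda(\nu)$, the almost sure limit of $L_n(\pi(z))/n$. Put $\chi^+=\max(\chi,0)$, and let $h$ denote entropy. In \S\ref{sec:measures} we prove:

\begin{theorem}\label{thm:measure}
Every ergodic invariant probability measure on $K(f)$ satisfies
$$\Lambda(\nu)+\tfrac12h(\pi_*\nu)\le\chi^+(\nu)\le\Lambda(\nu)+2\log D.$$
\end{theorem}

\head{The boundary of moduli space.}
A tree is {\em normalized} if its highest branch point has height $1$. The normalized trees of degree $D$ make up the boundary $\PT_D$ of \cite{DM}. A sequence $[f_k]$ converges to $T\in\PT_D$ if $M(f_k)\to\infty$ and the normalized trees of the $f_k$ converge to $T$. Define
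$$\chi_{\max}(f)=\sup_{n\ge1}\ \max_{f^n(z)=z}\frac{\log^+|(f^n)'(z)|}{n},\qquad
\Lambda_{\max}(T)=\sup_{n\ge1}\ \max_{F^n(p)=p}\frac{L(p,F^n)}{n}.$$
The convergence theorems \cite[Thms.~1.8 and 8.3]{DM} concern a fixed period. We can now take the supremum over all periods.

\begin{theorem}\label{thm:max}
If $[f_k]$ converges to $T\in\PT_D$, then $\chi_{\max}(f_k)/M(f_k)\to\Lambda_{\max}(T)$.
\end{theorem}

\head{Cubic trees.}
The space $\PT_3$ is the completion of an infinite simplicial tree. Its vertices at {\em level} $\ell$ are the cubic trees in which $F^\ell$ sends the lower critical point to the higher one. DeMarco and McMullen computed their number $N_\ell$ for $\ell\le17$, and asked whether $(1/\ell)\log N_\ell$ converges to $\log3$ \cite[\S11]{DM}.

It does, and we can also identify the next term. Let $\xi\approx1.188$ be the positive solution of
\begin{equation}\label{eq:xi}
\sum_{j=1}^\infty\frac{(2\xi)^j}{2^{2^j}}=1,
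\qquad\text{and put}\qquad
\alpha=\frac{\log3\xi}{\log3}\approx1.157.
\end{equation}
In \S\ref{sec:words} and \S\ref{sec:growth} we establish:

\begin{theorem}\label{thm:growth}
There are constants $c,C>0$ such that, for all $\ell\ge2$,
$$c\,(\log\ell)^{-2}\,\frac{3^\ell}{\ell^\alpha}\le N_\ell\le C\,(\log\ell)^4\,\frac{3^\ell}{\ell^\alpha}.$$
\end{theorem}

For comparison, the table in \cite{DM} gives $n^\alpha3^{-n}N_{n+1}\approx1.13$, $1.12$ and $1.10$ for $n=8$, $12$ and $16$.

\head{Notes and references.}
When $J(f)$ is connected, the bound $|(f^n)'(z)|\le D^{2n}$ at periodic points is classical; Buff \cite{Bu} proved $|f'|\le D^2$ on all of $K(f)$. For general $f$, Eremenko and Levin \cite{EL} bounded the log-multiplier by $n(D-1)M(f)+2n\log D$. Since $L(p,F^n)\le n(D-1)M(f)$ (Lemma \ref{lem:L}), Theorem \ref{thm:main} contains their bound as well as that of \cite{DM}.

Huguin \cite{Hu} obtained optimal lower bounds, in terms of $M(f)$, for the largest multipliers of periods one and two. For the multipliers of degenerating rational maps, see \cite{Lu} and \cite{Go}. He and Wu \cite{HW} compactify ramification strata by decorated trees and compare the result with $\PT_D$.

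Cubic basins of infinity were classified by DeMarco and Pilgrim \cite{DP}. DeMarco and Schiff \cite{DS} enumerated them, along with the trees, by computer. Calegari \cite{Ca} related a planar version of the trees to words and their borders, and borders appear in our count as well. We know of no earlier proof that $N_\ell$ has an exponential growth rate. The sources of our methods are given in the sections where they are used.

\section{Lengths on trees}\label{sec:trees}

In this section we fix notation and record the properties of the functions $L_n$. The background facts are from \cite[\S\S2--3]{DM}.

\head{Height and mass.}
Let $F:T\to T$ be a metrized polynomial-like tree of degree $D$. Its {\em base} $v_0$ is the highest branch point; let $M$ be the height of $v_0$. For $p\in J(F)$, write $p(t)$ for the point of height $t$ on the path from $p$ to $\infty$. Then $F(p(t))=(Fp)(Dt)$. The map $F$ multiplies the $\delta$-length of an edge by its local degree.

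Let $m_p(t)$ be the mass, for the canonical invariant measure on $J(F)$, of the set of ends below $p(t)$. This function is nondecreasing and right-continuous, and equals $1$ for $t\ge M$. For $t\ge M/D^n$, the number $D^nm_p(t)$ is the local degree of $F^n$ at $p(t)$. Along the path, the modulus metric is $dt/m_p(t)$. Thus
\begin{equation}\label{eq:Ln}
L_n(p)=\delta\big(p(M/D^n),v_0\big)=\int_{M/D^n}^M\frac{dt}{m_p(t)}.
\end{equation}

Suppose $T$ is the tree of $f$ and $p=\pi(z)$. Then $M=M(f)$, and the part of $\overline T$ at or below $p(t)$ is the image of the component $K(z,t)$ of $\{G\le t\}$ that contains $z$. The local degree of $F^n$ at $p(t)$ is the degree of $f^n$ on $K(z,t)$.

\begin{lemma}\label{lem:L}
The functions $L_n$ are locally constant on $J(F)$, and satisfy
$$L_{k+n}\le L_k+L_n\circ F^k,\qquad 0\le L_n\le n(D-1)M.$$
If $F^n(p)=p$, then $L(p,F^n)=\lim_{k\to\infty}L_{kn}(p)/k$.
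\end{lemma}

\head{Proof.}
The value $L_n(p)$ depends only on $p(M/D^n)$. The map $F^k$ sends the arc from $p(M/D^{k+n})$ to $p(M/D^k)$ homeomorphically onto the arc that defines $L_n(F^kp)$, without decreasing its length. This gives subadditivity. Since $m_p\ge1/D$ on $[M/D,M]$, we have $L_1\le(D-1)M$, and the bound on $L_n$ follows.

If $F^n(p)=p$, then $L_{kn}(p)-L_{(k-1)n}(p)=\delta(v,F^n(v))$ for $v=p(M/D^{kn})$. This difference tends to $L(p,F^n)$.
\qed

\section{The derivative of a polynomial at a zero}\label{sec:zero}

This section contains the analytic step, in which there is no dynamics. We bound the derivative of a polynomial at a zero in terms of the levels at which its lemniscates join that zero to the others. Put
$$\kappa_N=\frac{2^{1/N-1}N}{\sin(\pi/2N)}.$$

\begin{theorem}\label{thm:zero}
Let $P$ be a monic polynomial of degree $N\ge2$ with $P(z_0)=0$, and let $t_1\le\cdots\le t_{N-1}$ be real numbers. Suppose that for each $j$, the component of $\{|P|\le e^{t_j}\}$ containing $z_0$ contains at least $j+1$ zeros of $P$, counted with multiplicity. Then
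$$\log|P'(z_0)|\le\log\kappa_N+\sum_{j=1}^{N-1}\frac{t_j}{j(j+1)}.$$
\end{theorem}

When the $t_j$ are all equal, this is an inequality of Dubinin \cite{Du}. For us the weights $1/j(j+1)$ are the essential point, because they reproduce the modulus metric exactly.

\head{Real zeros.}
Let $X$ be the space of vectors $a=(a_1,\dots,a_N)$ with $0=a_1<a_2<\cdots<a_N$. For $a\in X$ set $Q(x)=\prod(x-a_i)$. Let $c_j$ be the critical point of $Q$ in $(a_j,a_{j+1})$, and put $y_j=\log|Q(c_j)|$. Define vectors $u_1,\dots,u_{N-1}\in\R^N$ by
$$u_j(i)=\frac1{a_i-c_j}.$$
Each $u_j$ is orthogonal to $\mathbf 1=(1,\dots,1)$, because $Q'(c_j)=0$. The identity $(c_j-c_k)u_j(i)u_k(i)=u_j(i)-u_k(i)$ then shows that $\mathbf 1,u_1,\dots,u_{N-1}$ is an orthogonal basis. Expanding the first coordinate vector $e_1$ in this basis gives
\begin{equation}\label{eq:complete}
\sum_j\frac{u_j(1)u_j(i)}{|u_j|^2}=e_1(i)-\frac1N.
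\end{equation}
Since $c_j$ is a critical point, we also have
\begin{equation}\label{eq:dy}
dy_j=\sum_iu_j(i)\,da_i.
\end{equation}

\begin{lemma}\label{lem:diffeo}
The map $y:X\to\R^{N-1}$ is a diffeomorphism.
\end{lemma}

\head{Proof.}
By (\ref{eq:dy}), a vector in the kernel of $dy$ is a multiple of $\mathbf 1$. It vanishes because $da_1=0$. So $y$ is a local diffeomorphism.

Suppose $y$ ranges in a bounded set. Then $|Q|$ is uniformly bounded on $[0,a_N]$. Its maximum there is at least $2(a_N/4)^N$ by Chebyshev's theorem, so $a_N$ is bounded. The inequality $e^{y_j}\le(a_{j+1}-a_j)a_N^{N-1}$ now bounds the gaps from below. Hence $y$ is proper, and so a covering map. As $X$ is connected and $\R^{N-1}$ is simply connected, it is a diffeomorphism.
\qed

We may therefore regard $\Phi=\log|Q'(0)|=\sum_{i\ge2}\log a_i$ as a function of $y\in\R^{N-1}$.

\begin{lemma}\label{lem:weights}
The partial derivatives $\Phi_j=\partial\Phi/\partial y_j$ are positive. For $1\le k\le N-1$ they satisfy
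$$\sum_{j\ge k}\Phi_j\le\frac1k-\frac1N,$$
with equality when $k=1$.
\end{lemma}

\head{Proof.}
Put $w_j=u_j(1)^2/|u_j|^2>0$. For $i\ge2$ we have $a_i\,u_j(1)u_j(i)=u_j(1)-u_j(i)$. So (\ref{eq:complete}) gives
$$a_i\sum_jw_ju_j(i)=\sum_j\frac{u_j(1)^2-u_j(1)u_j(i)}{|u_j|^2}=\Big(1-\frac1N\Big)+\frac1N=1.$$
By (\ref{eq:dy}), $\sum w_j\,dy_j=\sum_{i\ge2}da_i/a_i=d\Phi$. Thus $\Phi_j=w_j$, and the case $k=1$ is (\ref{eq:complete}) with $i=1$.

Now let $x$ be the orthogonal projection of $e_1$ to the span of $\mathbf 1,u_k,\dots,u_{N-1}$. Its coordinates are
$$x(i)=\frac1N+\sum_{j\ge k}\frac{u_j(1)u_j(i)}{|u_j|^2}.$$
For $i\le k\le j$ we have $0\le a_i<c_j$, so $u_j(i)\le u_j(1)<0$. It follows that $x(i)\ge x(1)>0$ for $i=1,\dots,k$. Therefore
$$x(1)=\langle x,e_1\rangle=|x|^2\ge k\,x(1)^2,$$
and $1/N+\sum_{j\ge k}w_j=x(1)\le1/k$.
\qed

\begin{lemma}\label{lem:Phi}
If $t_1\le\cdots\le t_{N-1}$ and $y_j\le t_j$ for all $j$, then
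$$\Phi(y)\le\log\kappa_N+\sum_j\frac{t_j}{j(j+1)}.$$
\end{lemma}

\head{Proof.}
We have $\Phi(y)\le\Phi(t)$, since each $\Phi_j$ is positive. Summing by parts and using Lemma \ref{lem:weights}, we find
\begin{align*}
\frac{d}{ds}\Phi(st)&=t_1\sum_{j\ge1}\Phi_j+\sum_{k\ge2}(t_k-t_{k-1})\sum_{j\ge k}\Phi_j\\
&\le t_1\Big(1-\frac1N\Big)+\sum_{k\ge2}(t_k-t_{k-1})\Big(\frac1k-\frac1N\Big)=\sum_j\frac{t_j}{j(j+1)}.
\end{align*}
After integrating over $s\in[0,1]$, it remains to compute $\Phi(0)$.

Let $\Ch_N$ be the Chebyshev polynomial, $\Ch_N(\cos\theta)=\cos N\theta$. With $b=2^{1/N-1}$, the polynomial $Q(x)=\Ch_N(bx-\cos(\pi/2N))$ is monic. Its least zero is $0$ and its critical values have modulus $1$. So it is the polynomial with $y=0$, and $|Q'(0)|=bN/\sin(\pi/2N)=\kappa_N$.
\qed

\head{Proof of Theorem \ref{thm:zero}.}
Translate so that $z_0=0$. Let $0=a_1\le\cdots\le a_N$ be the absolute values of the zeros of $P$, and put $Q(x)=\prod(x-a_i)$. Then
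$$|Q'(0)|=|P'(0)|\qquad\text{and}\qquad|Q(|z|)|\le|P(z)|\quad\text{for all }z\in\C.$$
A connected set that contains $0$ and at least $j+1$ zeros of $P$ meets every circle $|z|=x$ with $x\le a_{j+1}$. Hence $|Q|\le e^{t_j}$ on $[0,a_{j+1}]$.

If the $a_i$ are distinct, this gives $y_j\le t_j$, and Lemma \ref{lem:Phi} finishes the proof. In general, replace $a_i$ by $a_i+(i-1)\epsilon$. The new polynomial has $y_j\le t_j+o(1)$, and we let $\epsilon\to0$.
\qed

\head{Notes.}
Moving the zeros onto a ray is the device behind Beurling's projection theorem. Lemma \ref{lem:diffeo} is essentially a theorem of Davis \cite{Da}. The basis $u_j$ occurs in the work of Pereira \cite{Pe} and Malamud \cite{Ma} on majorization of critical points.

\section{Multipliers}\label{sec:mult}

In this section we apply Theorem \ref{thm:zero} to the iterates of $f$, and deduce Theorems \ref{thm:orbit} and \ref{thm:main}.

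\head{Proof of Theorem \ref{thm:orbit}.}
Both sides are invariant under affine conjugacy, so we may take $f$ monic. Put $N=D^n$, $M=M(f)$ and $p=\pi(z)$, and let
$$P(\zeta)=f^n(\zeta)-f^n(z).$$
For $t\ge M$, the set $\{G\le t\}$ is a continuum of logarithmic capacity $e^t$. Its diameter is therefore at most $4e^t$. It contains $f^n(z)$, and $f^n$ maps $K(z,t/N)$ onto it with degree
$$d(t)=N\,m_p(t/N).$$
Thus the connected set $K(z,t/N)$ contains $d(t)$ zeros of $P$, and $|P|\le4e^t$ on it.

For $1\le j\le N-1$, let $s_j$ be the least $t\ge M$ with $d(t)>j$. Then $M\le s_1\le\cdots\le s_{N-1}\le NM$, and Theorem \ref{thm:zero} applies with $t_j=s_j+\log4$. For $t\ge M$, the inequality $s_j>t$ holds exactly when $j\ge d(t)$. Consequently
\begin{align*}
\sum_j\frac{s_j}{j(j+1)}
&=M\Big(1-\frac1N\Big)+\int_M^{NM}\Big(\frac1{d(t)}-\frac1N\Big)dt\\
&=\int_M^{NM}\frac{dt}{N\,m_p(t/N)}=L_n(p),
\end{align*}
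by (\ref{eq:Ln}). We conclude that
$$|(f^n)'(z)|\le4^{1-1/N}\kappa_N\,e^{L_n(p)}\le2N^2e^{L_n(p)},$$
where the last step uses $\sin(\pi/2N)\ge1/N$.
\qed

\head{Proof of Theorem \ref{thm:main}.}
The lower bound is part of \cite[Thm.~1.6]{DM}. For the upper bound, Theorem \ref{thm:orbit} gives
$$k\log^+|(f^n)'(z)|\le L_{kn}(p)+2kn\log D+\log2.$$
Divide by $k$, let $k\to\infty$, and apply Lemma \ref{lem:L}.

To see that the constant is optimal, take $f_\epsilon=(1+\epsilon)\Ch_D$ with $\epsilon>0$. Its critical values are real, of modulus $1+\epsilon$. They escape, because $|f_\epsilon(x)|\ge(1+\epsilon)|x|$ for real $|x|\ge1$. So $M(f_\epsilon)>0$. Moreover $M(f_\epsilon)\to0$ as $\epsilon\to0$, by continuity of the escape rate \cite{BH}.

The fixed point $1$ of $\Ch_D$ has multiplier $D^2$. It persists as a fixed point $z_\epsilon$ of $f_\epsilon$, and $\log|(f_\epsilon^n)'(z_\epsilon)|\to2n\log D$. The corresponding translation length is at most $n(D-1)M(f_\epsilon)$, which tends to zero.
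\qed

\section{Invariant measures and the boundary}\label{sec:measures}

In this section we prove Theorems \ref{thm:measure} and \ref{thm:max}. The lower bound for $\chi^+(\nu)$ is an area count, in the spirit of Ruelle's inequality.

\head{Areas.}
Call the components of $\{G\le M(f)/D^n\}$ the {\em pieces of depth $n$}. The function $L_n\circ\pi$ is constant on the part of $K(f)$ in such a piece $Y$; denote its value by $L_n(Y)$.

\begin{lemma}\label{lem:area}
The pieces of depth $n$ satisfy
$$\sum_Ye^{2L_n(Y)}\area(Y)\le\area\{G\le M(f)\}.$$
\end{lemma}

\head{Proof.}
For a vertex $v$, let $K_v\subset\C$ be the compact set that lies over the points at or below $v$. Suppose $v'$ is immediately below $v$, and let $A$ be the annulus over the edge between them. Then $K_{v'}$ is the bounded component of $\C\setminus A$. The area--modulus inequality \cite[App.~B]{Mi} gives
$$\area(A\cup K_{v'})\ge e^{4\pi\operatorname{mod}(A)}\area(K_{v'})=e^{2\delta(v,v')}\area(K_{v'}).$$
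As $v'$ varies, the sets $A\cup K_{v'}$ are disjoint subsets of $K_v$. Hence $\sum_{v'}e^{2\delta(v,v')}\area(K_{v'})\le\area(K_v)$. Now iterate downwards from $v_0$.
\qed

\head{Proof of Theorem \ref{thm:measure}.}
The limit $\Lambda(\nu)\ge0$ exists by Lemma \ref{lem:L} and Kingman's theorem. The upper bound follows from Theorem \ref{thm:orbit} and Birkhoff's theorem.

For the lower bound, fix $a>\chi^+(\nu)$. Choose $r>0$ so small that $G<M(f)$ on the closed $r$-neighborhood of $K(f)$, and that
$$\phi(z)=\log\max_{|\zeta-z|\le r}|f'(\zeta)|$$
satisfies $\int\phi\,d\nu<a$. The second condition can be met by monotone convergence. For almost every $z$ there is a $C\ge1$ such that $\exp\sum_{i<k}\phi(f^iz)\le Ce^{ka}$ for all $k$.

Let $B$ be the disk of radius $(r/C)e^{-na}$ about $z$. By induction on $k\le n$, the set $f^k(B)$ lies within distance
$$(r/C)e^{-na}\exp\sum_{i<k}\phi(f^iz)\le r$$
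of $f^k(z)$. So $B$ is contained in the piece $Y_n(z)$ of depth $n$ around $z$, and
$$\area Y_n(z)\ge\pi(r/C)^2e^{-2na}.$$

By Lemma \ref{lem:area}, the pieces with $\nu(Y)<n^{-2}e^{2L_n(Y)}\area(Y)$ have total measure $O(n^{-2})$. By Borel--Cantelli, almost every $z$ lies in only finitely many of them. Thus, almost surely,
\begin{equation}\label{eq:local}
\limsup_{n\to\infty}-\frac1n\log\nu(Y_n(z))\le2(a-\Lambda(\nu)).
\end{equation}
The pieces of depth $k$ define a finite partition $\mathcal P_k$ of $J(F)$, and $\mathcal P_{n+k}$ refines $\bigvee_{i=0}^nF^{-i}\mathcal P_k$. By (\ref{eq:local}) and the Shannon--McMillan--Breiman theorem, the entropy of $\pi_*\nu$ relative to $\mathcal P_k$ is at most $2(a-\Lambda(\nu))$. The partitions $\mathcal P_k$ increase and separate points, so the same bound holds for $h(\pi_*\nu)$. Finally let $a\to\chi^+(\nu)$.
\qed

\head{The maximal rate.}
We will use three known results.
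\begin{enumerate}
\item Every metrized polynomial-like tree is the tree of a polynomial \cite[Thm.~1.2]{DM}.
\item For a subadditive sequence of continuous functions $\phi_n$ over a continuous self-map of a compact metric space, $\inf_n\max\phi_n/n$ is the supremum of $\lim\int(\phi_n/n)\,d\nu$ over ergodic probability measures $\nu$ \cite{Sc}.
\item If an ergodic measure on $J(f)$ has a positive Lyapunov exponent, then that exponent is a limit of exponents of periodic cycles \cite[\S11.6]{PU}.
\end{enumerate}

\begin{prop}\label{prop:minmax}
Every metrized polynomial-like tree satisfies
$$\Lambda_{\max}(T)=\inf_n\ \frac1n\max_{J(F)}L_n.$$
\end{prop}

\head{Proof.}
Call the right side $\Lambda^*$. By Lemma \ref{lem:L}, the infimum is a limit and $\Lambda_{\max}(T)\le\Lambda^*$.

Realize $T$ by a polynomial $f$. By (2), $\Lambda^*$ is the supremum of $\Lambda(\nu)$ over ergodic measures on $J(f)$. Using Theorem \ref{thm:measure}, then (3), then Theorem \ref{thm:main}, we obtain
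$$\Lambda^*\le\sup_\nu\chi^+(\nu)\le\chi_{\max}(f)\le\Lambda_{\max}(T)+2\log D.$$
Multiplying the metric of $T$ by $s$ multiplies both $\Lambda^*$ and $\Lambda_{\max}$ by $s$. Hence $\Lambda^*\le\Lambda_{\max}(T)+(2\log D)/s$ for every $s>0$.
\qed

\head{Proof of Theorem \ref{thm:max}.}
For each fixed $n$, the log-multipliers of the fixed points of $f_k^n$, divided by $M(f_k)$, converge to the translation lengths of $F^n$ \cite[Thms.~1.8 and 8.3]{DM}. This gives
$$\liminf\chi_{\max}(f_k)/M(f_k)\ge\Lambda_{\max}(T).$$

Let $T_k$ be the normalized tree of $f_k$, and let $\lambda_n(T_k)$ be the maximum of its function $L_n$. Theorem \ref{thm:main} and Proposition \ref{prop:minmax} give, for every $n$,
$$\frac{\chi_{\max}(f_k)}{M(f_k)}\le\frac{\lambda_n(T_k)}n+\frac{2\log D}{M(f_k)}.$$

We claim that $\lambda_n(T_k)\to\lambda_n(T)$. By \cite[\S5]{DM}, every subsequence has a further subsequence along which the parts of $T_k$ between heights $D^{-n}$ and $D^n$ have constant combinatorics and degrees, and convergent edge lengths. The corresponding part of $T$ is obtained by collapsing the edges whose lengths tend to zero. The masses of the edges are determined by the degrees, so the claim follows from (\ref{eq:Ln}).

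Thus $\limsup\chi_{\max}(f_k)/M(f_k)\le\lambda_n(T)/n$ for all $n$. Proposition \ref{prop:minmax} completes the proof.
\qed

\section{Cubic trees and words}\label{sec:words}

In this section we describe the trees at level $n+1$ by words of length $n$ in the alphabet $\mathcal A=\{0,+,-\}$. Counting the words that describe a given tree leads to an exact formula for $N_{n+1}$ (Theorem \ref{thm:formula}).

\head{The critical value path.}
Let $T$ be a cubic tree at level $n+1$, with $n\ge1$. We recall its structure from \cite[\S\S2, 11]{DM}. Let $V_k$ be the set of vertices of {\em depth} $k$, meaning $k$ edges below $v_0$, and let $V=\bigcup_{k\ge0}V_k$. Then $F(V_{k+1})=V_k$. For a vertex $v$ and a child $u$ of $F(v)$, the degrees of the children of $v$ that map to $u$ add up to $\deg(v)$.

Let $v_0=s_0,s_1,\dots,s_{n+1}$ be the path joining the two critical points. The vertices $s_1,\dots,s_{n+1}$ have degree two, and all other vertices below $v_0$ have degree one. The base has two children, $s_1$ and $s_1'$. Let $S$ and $S'$ be the sets of vertices at or below $s_1$ and $s_1'$, and put
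$$w_k=F(s_{k+1})\in V_k,\qquad W=\{w_0,\dots,w_n\}.$$
Every $v\in V$ has one preimage in $S'$. It has one preimage in $S$ if $v\in W$, and two otherwise.

An {\em exit} is a vertex outside $W$ whose parent is in $W$. For $v\in V\setminus W$, let $e(v)$ be the unique exit at or above $v$. Each of the two preimages of $e(v)$ in $S$ has exactly one preimage of $v$ at or below it. For $v\in W$ we set $e(v)=v$.

\head{Names.}
A {\em signing} of $T$ is a choice, for each exit, of labels $+$ and $-$ for its two preimages in $S$. It determines three right inverses $g_0,g_+,g_-:V\to V$ of $F$. Namely, $g_0(v)$ is the preimage in $S'$. If $v\in W$, then $g_+(v)=g_-(v)$ is the preimage in $S$. Otherwise $g_\pm(v)$ is the preimage at or below the preimage of $e(v)$ labeled $\pm$. Each $g_a$ takes children of $v$ to children of $g_a(v)$.

For a word $x=x_1\cdots x_k$, put
$$[x]=g_{x_1}\circ\cdots\circ g_{x_k}(v_0)\in V_k.$$
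Every vertex in $V$ has this form. Deleting the first letter applies $F$, and deleting the last letter gives the parent. We call $\omega\in\mathcal A^n$ a {\em name} of $T$ if $[\omega]=w_n$ for some signing. In that case $w_k=[\omega|k]$, where $\omega|k$ is the prefix of length $k$.

Any $\omega\in\mathcal A^n$ defines a relation on words of equal length. The empty word is related to itself, and for letters $a,b$ we set
\begin{equation}\label{eq:rel}
ax\sim by\iff x\sim y\ \text{ and }\ 
\begin{cases}a=b,\ \text{ or}\\ a,b\ne0\text{ and }x\sim\omega|k\text{ for some }0\le k\le n.\end{cases}
\end{equation}
By induction on length, this is an equivalence relation, and it is preserved by deleting the first letter or the last letter.

\begin{lemma}\label{lem:name}
Each $\omega\in\mathcal A^n$ is a name of exactly one tree at level $n+1$. For any signing with $[\omega]=w_n$, we have $[x]=[y]$ if and only if $x\sim y$.
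\end{lemma}

\head{Proof.}
If $[\omega]=w_n$, then the relation $[x]=[y]$ obeys the recursion (\ref{eq:rel}). This proves the second statement. It also proves uniqueness, since the relation determines $V$, the parent map and $F$.

For existence, take the equivalence classes as vertices, and join each nonempty class to the one obtained by deleting the last letter. Attach an infinite ray above the empty word $v_0$. Let $F$ delete the first letter, and move the vertices of the ray up by one step. Give degree three to $v_0$ and the vertices above it. Let the degree of the class of $ax$ be the number of letters $a'$ with $a'x\sim ax$. This is two for the classes of $+(\omega|k)$, $0\le k\le n$, which form a descending path, and one otherwise. Each edge gets the degree of its lower end.

We check the degree axioms of \cite[\S2]{DM}. The children of the class of $ax$ that map to the class of $xb$ are the classes of $a'xb$ with $a'x\sim ax$. Their degrees add up to the number of such $a'$, as required. At $v_0$ the corresponding sum is $1+2=3$. The inequality $2\deg(v)-2\ge\sum(\deg(e)-1)$, summed over the edges at $v$, holds everywhere. It is strict just at $v_0$ and at the class of $+\omega$.

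By induction on depth, each class has at least two children. So there are no endpoints, and $\infty$ is the only isolated end. Every vertex is in the grand orbit of the branch point $v_0$. We have thus obtained a polynomial-like tree at level $n+1$. The maps $x\mapsto ax$ come from a signing of it, and $[\omega]=w_n$ for this signing.
\qed

For a tree $T$ at level $n+1$, put $z_i=F^i(w_n)$ for $0\le i\le n$, and define
$$I=\{1\le i\le n:z_{i-1}\in S\},\qquad E(T)=\big|\{e(z_i):i\in I\}\big|.$$
If $\omega$ is a name of $T$ we write $E(\omega)=E(T)$. In that case $z_i=[\omega_{i+1}\cdots\omega_n]$ and $I=\{i:\omega_i\ne0\}$.

\begin{theorem}\label{thm:formula}
A tree $T$ has exactly $2^{E(T)}$ names. Consequently
$$N_{n+1}=\sum_{\omega\in\mathcal A^n}2^{-E(\omega)}.$$
\end{theorem}

\head{Proof.}
For a given signing, $[\omega]=w_n$ if and only if $g_{\omega_i}(z_i)=z_{i-1}$ for all $i$. When $i\notin I$, this forces $\omega_i=0$. When $i\in I$ and $z_i\in W$, both signs are allowed; these vertices $z_i=e(z_i)$ are distinct, having different depths. When $i\in I$ and $z_i\notin W$, the sign $\omega_i$ is determined by the labels at the exit $e(z_i)$, and it is reversed when those labels are exchanged.

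So there is one independent binary choice for each element of $\{e(z_i):i\in I\}$. The formula now follows from Lemma \ref{lem:name}.
\qed

For example, when $n\le3$ the number $E(\omega)$ counts the nonzero letters of $\omega$. This gives $N_2,N_3,N_4=2,4,8$, as in \cite{DM}.

\head{Borders.}
For $0\le k\le n$, put
$$b_k=\big|\{1\le i\le k:\ \omega_i\ne0\ \text{ and }\ \omega_{i+1}\cdots\omega_k\sim\omega|(k-i)\}\big|,\qquad d_k=2^{b_k}.$$
These numbers depend only on $\omega|k$. Note that $d_k$ is the local degree of $F^k$ at $w_k$.

\begin{lemma}\label{lem:exits}
The class of $\omega|k$ contains $d_k$ words. For $k<n$, there are $d_k$ exits of depth $k+1$.
\end{lemma}

\head{Proof.}
By (\ref{eq:rel}), the class of $ax$ is $\deg[ax]$ times as large as the class of $x$. This proves the first statement.

Let $\gamma(v)+1$ be the number of children of $v$. For $v$ of depth between $1$ and $n$, we have $\gamma(v)=\deg(v)\gamma(F(v))$. Indeed, this is clear if $\deg(v)=1$. If $v=s_k$, then the child $w_k$ of $F(v)$ has one preimage below $v$, and each other child has two. Since $\gamma(v_0)=1$, we get $\gamma(w_k)=d_k$. For $k<n$, all but one of the children of $w_k$ are exits.
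\qed

We will also use three consequences of (\ref{eq:rel}), each immediate by induction.
\begin{enumerate}
\item[(R1)] Equivalent words have their zeros in the same places.
\item[(R2)] If $\omega$ begins with $r$ nonzero letters, then any two words of the same length $j\le r+1$ without zeros are equivalent.
\item[(R3)] The words $0+$ and $0-$ are equivalent.
\end{enumerate}

\head{Notes.}
The relation (\ref{eq:rel}) resembles Penrose's gluing of itineraries for quadratic Julia sets \cite{Pen}. Changes of signing are analogous to the shift automorphisms of Blanchard, Devaney and Keen \cite{BDK}.

\section{The number of cubic trees}\label{sec:growth}

In this section we prove Theorem \ref{thm:growth}. The critical orbit of a random word of length $n$ visits the exits down to depth about $\log n/\log3$. So the sum in Theorem \ref{thm:formula} is governed by prefixes of that length, and we study these first.

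\head{Weights.}
Define the {\em weight} of a word $\eta\in\mathcal A^q$ by
$$\operatorname{wt}(\eta)=\prod_{k=1}^q\xi\,2^{-d_k},$$
where $d_k$ is computed for any $\omega$ beginning with $\eta$. By (\ref{eq:xi}), the numbers
$$\rho_j=(2\xi)^j\,2^{-2^j},\qquad j\ge1,$$
add up to $1$. Substituting $1$ and $1.2$ in (\ref{eq:xi}) shows that $1<\xi<1.2$, so $1<\alpha<4/3$.

A {\em run} is a maximal string of nonzero letters. A {\em block} is a string of $m\ge0$ nonzero letters followed by a zero. Suppose that $b_k$ takes the values $1,2,\dots,m,0$ along a block. Then the factor contributed by the block, summed over its $2^m$ choices of signs, is
\begin{equation}\label{eq:block}
2^m\,\xi^{m+1}\,2^{-(2+4+\cdots+2^m)}\,2^{-1}=\rho_{m+1}.
\end{equation}

\begin{prop}\label{prop:upper}
The total weight of $\mathcal A^q$ is bounded independently of $q$.
\end{prop}

\head{Proof.}
We use the following principle, proved by induction on length. If a family of nonempty strings has total weight at most $1$, and weights multiply under concatenation, then the concatenations of any given length have total weight at most $1$.

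Replacing $b_k$ by a lower bound can only increase the weight. We take $q\ge2$, and choose the lower bound according to the way $\eta$ begins.

\smallskip
{\em Case 1: $\eta$ begins with a nonzero letter.}
If $\eta$ has no zeros, then $b_k=k$ by (R2). Such words have total weight $2\rho_{q+1}/\xi\le2$.

Otherwise $\eta$ begins with $y0$, where $y$ is a run of length $r\ge1$. Fix $y$. At the $m$th letter of any run we have $b_k\ge\min(m,r+1)$, by (R2). At a zero preceded by $+y$ or $-y$ we have $b_k\ge1$. Elsewhere we use $b_k\ge0$. These bounds define a modified weight on all words, which is multiplicative over blocks.

By (\ref{eq:block}), the blocks of length $j\le r+1$ have total modified weight $\rho_j$. Among the longer blocks of a given length, a fraction $2^{-r}$ end in $y0$, and this halves their weight. Each nonzero letter after the $(r+1)$st contributes, summed over its sign, a factor
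$$\theta=2\xi\,2^{-2^{r+1}}\le2^{2-2^{r+1}}\le2^{-r-1}.$$
So the modified weight of all blocks together is
$$\sum_{j\le r+1}\rho_j+\rho_{r+2}\,\frac{1-2^{-r-1}}{1-\theta}\le1.$$
Appending a zero to $\eta$ makes it a concatenation of blocks, and multiplies its modified weight by at least $1/4$. Hence the words beginning with $y0$ have total weight at most four times that of $y0$. Summing over $y$ and $r$ gives at most $4\sum_r\rho_{r+1}\le4$.

\smallskip
{\em Case 2: $\eta$ begins with $00$.}
Here $b_k\ge1$ whenever one of $\eta_k,\eta_{k-1},\eta_{k-2}$ is nonzero. Write $\eta$ as $0^j$ followed by strings of the form ${\pm}0^m$. The initial zeros have weight $(\xi/2)^j$, which is summable in $j$. The strings have total modified weight
$$\frac\xi2\Big(1+\frac\xi4+\frac{\xi^2/16}{1-\xi/2}\Big)\le0.915,$$
since $\xi<1.2$.

\smallskip
{\em Case 3: $\eta$ begins with $0\pm$.}
Here $b_k\ge1$ whenever $\eta_k$ or $\eta_{k-1}$ is nonzero. By (R3), $b_k\ge2$ at the end of any subword ${\pm}0{\pm}$, whatever the signs. After its first two letters, cut $\eta$ into strings $0^m{\pm}$ and a final string $0^j$. The last has weight at most $(\xi/2)^j$. Separating $m=0$, $m=1$ and $m\ge2$, the other strings have total modified weight
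$$\frac\xi2+\frac{\xi^2}{32}+\frac{\xi^3/16}{1-\xi/2}\le0.915.$$
Thus the principle applies in all three cases.
\qed

Let $\mathcal G(q,r)$ be the set of concatenations of blocks, of total length $q$, in which the first block has length exactly $r+1$ and the others have length at most $r+1$.

\begin{prop}\label{prop:lower}
Every word in $\mathcal G(q,r)$ has $d_q=1$. There is a $c>0$ such that, for each large $q$, some $\mathcal G(q,r)$ has total weight at least $c/q^2$.
\end{prop}

\head{Proof.}
Let $\eta\in\mathcal G(q,r)$. If an index $i$ with $k-i\ge r$ were counted by $b_k$, then (R1) would give $r+1$ consecutive nonzero letters starting at $i$. This is impossible. By (R1) and (R2), an index with $k-i<r$ is counted exactly when $\eta_i,\dots,\eta_k$ are all nonzero. So $b_k$ takes the values $1,2,\dots,m,0$ along each block. In particular $d_q=1$, and (\ref{eq:block}) applies.

Consider the random walk from $0$ whose steps are independent with distribution $(\rho_j)$. The total weight of $\mathcal G(q,r)$ is $\rho_{r+1}$ times the probability that this walk hits $q-r-1$ using only steps of size at most $r+1$. Since $\rho_1>0$ and the mean step is finite, the renewal theorem gives a $c_0>0$ such that every integer $\ge0$ is hit with probability at least $c_0$. The total weight is therefore at least
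$$\rho_{r+1}\Big(c_0-q\sum_{j\ge r+2}\rho_j\Big).$$

Let $r$ be least with $2^{2^{r+1}}\ge4q/c_0$. For large $q$ we have $2\le r<q$. For $j\ge4$ we have $\rho_j\le2^{2j-2^j}\le2^{-2^{j-1}}$, so
$$q\sum_{j\ge r+2}\rho_j\le2q\,2^{-2^{r+1}}\le c_0/2.$$
By minimality of $r$, we also have $\rho_{r+1}\ge2^{-2^{r+1}}\ge(c_0/4q)^2$.
\qed

\head{Proof of Theorem \ref{thm:growth}.}
It suffices to treat large $\ell=n+1$. By Theorem \ref{thm:formula}, $3^{-n}N_{n+1}$ is the expected value of $2^{-E(\omega)}$ for a uniformly random $\omega\in\mathcal A^n$. Since $3\xi=3^\alpha$, every $\eta\in\mathcal A^q$ satisfies
\begin{equation}\label{eq:convert}
3^{-q}\,2^{-(d_1+\cdots+d_q)}=3^{-\alpha q}\operatorname{wt}(\eta).
\end{equation}

\smallskip
{\em The upper bound.}
Let $q$ be greatest with $3^{q+2}\le n/(\log n)^3$. Cut $\omega$ into disjoint segments of length $q+2$. The probability that some word of that length fails to occur in $\omega$ is at most
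$$3^{q+2}\exp\Big(-\Big\lfloor\frac n{q+2}\Big\rfloor3^{-q-2}\Big)=O(n^{-2}).$$

Suppose they all occur, and let $[x]$ be an exit of depth at most $q+1$. The word $+x$ occurs in $\omega$, say starting at position $i$. Then $i\in I$ and $e(z_i)=[x]$. So $E(\omega)\ge d_0+\cdots+d_q$, by Lemma \ref{lem:exits}. Now (\ref{eq:convert}) and Proposition \ref{prop:upper} give
$$3^{-n}N_{n+1}=O(3^{-\alpha q})+O(n^{-2})=O\big(n^{-\alpha}(\log n)^{3\alpha}\big),$$
and $3\alpha<4$.

\smallskip
{\em The lower bound.}
This time let $q$ be least with $3^q\ge4n$. Then $n\ge2q$ for large $n$. Choose $r$ by Proposition \ref{prop:lower}, fix $\eta\in\mathcal G(q,r)$, and condition on $\omega|q=\eta$.

Suppose $i\in I$ and $z_i$ lies at or below $w_q$. Then $\omega_{i+1}\cdots\omega_{i+q}\sim\eta$. As $d_q=1$, these two words are equal, by Lemma \ref{lem:exits}. In particular $r+1$ consecutive nonzero letters start at position $i$. The prefix $\eta$ ends in zero and has no such string, so $i>q$. Hence the conditional probability that any such $i$ exists is at most $n3^{-q}\le1/4$.

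Next let $B$ be the number of $j$, $0\le j<q$, with $z_{n-j}=w_j$. This equation says that the last $j$ letters of $\omega$ are equivalent to $\eta|j$. It has probability $d_j3^{-j}\le(2/3)^j$. So $B$ has mean at most $3$, and $B\ge12$ with probability at most $1/4$.

With probability at least $1/2$, neither event occurs. Then each $e(z_i)$, $i\in I$, is either an exit of depth at most $q$ or one of the vertices counted by $B$. Since $d_0=d_q=1$, we get
$$E(\omega)\le d_0+\cdots+d_{q-1}+12=d_1+\cdots+d_q+12.$$
Summing over $\eta$ and using (\ref{eq:convert}), we obtain
$$3^{-n}N_{n+1}\ge2^{-13}\,3^{-\alpha q}\sum_{\eta\in\mathcal G(q,r)}\operatorname{wt}(\eta)\ge c'\,n^{-\alpha}(\log n)^{-2}$$
for some constant $c'>0$.
\qed

\head{Question.}
Can the logarithmic factors in Theorem \ref{thm:growth} be removed?

\begin{thebibliography}{BDK}

\bibitem[BDK]{BDK} P.~Blanchard, R.~L.~Devaney and L.~Keen. The dynamics of complex polynomials and automorphisms of the shift. {\em Invent. Math.} {\bf 104}(1991), 545--580.

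\bibitem[BH]{BH} B.~Branner and J.~H.~Hubbard. The iteration of cubic polynomials, Part I. {\em Acta Math.} {\bf 160}(1988), 143--206.

\bibitem[Bu]{Bu} X.~Buff. On the Bieberbach conjecture and holomorphic dynamics. {\em Proc. Amer. Math. Soc.} {\bf 131}(2003), 755--759.

\bibitem[Ca]{Ca} D.~Calegari. Combinatorics of the tautological lamination. arXiv:2106.00578.

\bibitem[Da]{Da} C.~Davis. Extrema of a polynomial. {\em Amer. Math. Monthly} {\bf 64}(1957), 679--680.

\bibitem[DM]{DM} L.~DeMarco and C.~McMullen. Trees and the dynamics of polynomials. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 41}(2008), 337--383.

\bibitem[DP]{DP} L.~DeMarco and K.~Pilgrim. The classification of polynomial basins of infinity. arXiv:1107.1091.

\bibitem[DS]{DS} L.~DeMarco and A.~Schiff. Enumerating the basins of infinity of cubic polynomials. arXiv:0908.1782.

\bibitem[Du]{Du} V.~N.~Dubinin. Four-point distortion theorem for complex polynomials. arXiv:1301.3985.

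\bibitem[EL]{EL} A.~E.~Eremenko and G.~M.~Levin. Estimating the characteristic exponents of polynomials. {\em J. Math. Sci.} {\bf 85}(1997), no.~5.

\bibitem[Go]{Go} C.~Gong. Multiplier scales of a sequence of rational maps. arXiv:2510.25029.

\bibitem[HW]{HW} Y.~M.~He and C.~Wu. Tropicalizing polynomial strata. arXiv:2607.15473.

\bibitem[Hu]{Hu} V.~Huguin. Moduli spaces of polynomial maps and multipliers at small cycles. arXiv:2412.19335.

\bibitem[Lu]{Lu} Y.~Luo. Trees, length spectra for rational maps via barycentric extensions and Berkovich spaces. arXiv:1907.06220.

\bibitem[Ma]{Ma} S.~M.~Malamud. Inverse spectral problem for normal matrices and the Gauss--Lucas theorem. {\em Trans. Amer. Math. Soc.} {\bf 357}(2005), 4043--4064.

\bibitem[Mi]{Mi} J.~Milnor. {\em Dynamics in One Complex Variable}, third edition. Princeton University Press, 2006.

\bibitem[Pen]{Pen} C.~Penrose. {\em On quotients of the shift associated with dendrite Julia sets of quadratic polynomials}. Thesis, University of Warwick, 1990.

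\bibitem[Per]{Pe} R.~Pereira. Differentiators and the geometry of polynomials. {\em J. Math. Anal. Appl.} {\bf 285}(2003), 336--348.

\bibitem[PU]{PU} F.~Przytycki and M.~Urba\'nski. {\em Conformal Fractals: Ergodic Theory Methods}. Cambridge University Press, 2010.

\bibitem[Sc]{Sc} S.~J.~Schreiber. On growth rates of subadditive functions for semiflows. {\em J. Differential Equations} {\bf 148}(1998), 334--350.

\end{thebibliography}

\end{document}
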